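\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Two}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\dia}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varpi}
\newcommand{\bksl}{\backslash}
\newcommand{\cF}{\mathcal F}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\proof}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\done}{\hspace*{\fill}$\Box$\par}

\begin{document}

\title{Orbital integrals on $SO(5)$ and $PGL(2)$:\\ a comparison of two spheres.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zinoviev's fundamental lemma for the Fourier orbital
integrals of spherical functions on $SO(5)$ and $PGL(2)$. The sphere
$SO(5)/SO(4)$ contains the sphere $PGL(2)/GL(1)$. One count for a binary
quadratic form compares the unipotent integrals on the two spheres, with or
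without an additive character. The comparison without the character matches the
Hecke algebras, and the one with the character matches the orbital integrals.
The unit element is included. We also correct the normalization of the original
statement.
\end{abstract}

{\bf Introduction.}
Let $G$ be the split group $SO(5)$ over a non-archimedean local field of odd
residual characteristic, and let $H=PGL(2)$. A spherical function $f$ on $G$ has
Fourier orbital integrals $\Psi(\al,f)$. They are taken over the double cosets
$Na_\al\gamma_0C_\theta$ against a character of $N$, where $N$ is an abelian
unipotent radical and $C_\theta$ is a form of $SO(4)$. A spherical function $f'$
on $H$ has similar integrals $\Psi'(\al,f')$, with the diagonal torus in the role
of $C_\theta$. The main theorem of Zinoviev [Z] is the identity
$$
\Psi(\al,f)=(\theta,\al)\psi(\al)|\al|\Psi'(\al^{-1},f')
$$
for functions whose Satake transforms correspond under the Saito--Kurokawa
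lifting. We give a new proof of it. The exact form of the identity depends on the
representative $\gamma_0$, and we allow every $\gamma_0$ that is integral and
generic modulo the maximal ideal. For a suitable choice the identity is the one
displayed. For the matrices printed in [Z], two constants have to be inserted
when $|\al|>1$; see Section 0.

The identity was conjectured by Flicker and Mars [FM], for use in a relative
trace formula. The proof in [Z] decomposes a Hecke double coset, finds the orbit
volumes and the spherical eigenfunctions on $G/C_\theta$, and applies Shintani's
formula on $H$. It then evaluates the Mellin transforms of both sides, separately
for split and non-split $C_\theta$. The case of the unit element is quoted from
[FM]. Mao, Wan and Zhang [MWZ] place this result in a family of comparisons for
spherical varieties of rank one.

A second route to such lemmas is the Weil representation. Mao and Rallis [MR1],
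[MR2] use it to prove trace identities for dual pairs, the fundamental lemma
coming from local Howe duality. An odd orthogonal group is then compared with a
metaplectic group, and one returns to $PGL(2)$ by Jacquet's comparison [J]. See
Gan--Wan [GW] and Li [L] for the related quotient
$SO(n-1)\bksl SO(n)/SO(n-1)$. Mao and Wan [MW] have recently treated another
comparison by means of families of Hankel transforms.

Our proof uses none of these results, and it evaluates no orbital integral. We
embed $H$ in $G$, so that both integrals are taken in one quadratic space, over a
sphere $S$ and a smaller sphere $S'\subset S$. The two extra variables on $S$
carry a binary quadratic form, and Lemma 1.2 removes them. That one lemma matches
both the test functions and their orbital integrals, in the split and non-split
cases at once. The only results quoted are the Iwasawa decomposition and the
basic formula for the Satake transform, with its Weyl invariance.

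Several ingredients are borrowed. The basis $\Phi_r$, and the plan of describing
the correspondence by a linear map $\cF$ on that basis, come from [Z]. Lemma 1.1,
which we reprove, is essentially [Z, Proposition 1.7], a special case of a result
of Murase and Sugano [MS]. Lemma 1.2 is a classical local density computation.
Reading the Hecke action from unipotent integrals is a standard device (see [S]),
as is its link with local densities (see [H]). Proposition 3.1(1) is akin to the
identities of Sali\'e [Sa] and Kohnen [K], which turn an exponential sum into a
sum over square roots.

\head{0. Statement of results.}
Let $F$ be a non-archimedean local field with ring of integers $R$, uniformizer
$\vp$, and residue field of odd order $q$, so that $|\vp|=q^{-1}$. Let $\psi$ be a
character of $F$ with conductor $R$. All Haar measures are left invariant and
give volume $1$ to the integral points.

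Give $V=F^5$ and $W=F^3$ the forms $Q(v,v')={}^tvJv'$, where $J$ is the
antidiagonal matrix of ones, and put $Q(v)=Q(v,v)$. We write $v\in V$ as $(u,y,t)$
with $y\in W$, so that $Q(v)=2ut+Q(y)$. Let $G=SO(V)$ and $K=G\cap GL(5,R)$, and let
$B$ be the upper triangular subgroup of $G$. For $x\in W$ and $\al\in F^\times$
define elements of $B$ by
$$
n(x)(u,y,t)=\bigl(u-Q(x,y)-\tfrac12Q(x)t,\ y+tx,\ t\bigr),\qquad
a_\al(u,y,t)=(\al u,y,t/\al).
$$
The $n(x)$ form a group $N\simeq W$, and $a_\al n(x)a_\al^{-1}=n(\al x)$.

In the {\em split case} put $\theta=1$ and $e={}^t(0,1,0)$. In the {\em non-split
case} let $\theta$ be a non-square unit and put $e={}^t(2\theta,0,1)$. Then
$D=Q(e)$ is the unit $1$ or $4\theta$. The Hilbert symbol $(\theta,\cdot)$ is
unramified, and $\ep=(\theta,\vp)$ is $1$ or $-1$ respectively. Let $C_\theta$ be
the stabilizer in $G$ of $v_0=(0,e,0)$, and put $\psi_N(n(x))=\psi(Q(x,e))$. Fix
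any $\gamma_0\in K$ such that $\gamma_0v_0=(u_1,y_1,t_1)$ has $t_1\in R^\times$. For
$f\in C_c(K\bksl G/K)$ put
$$
\Psi(\al,f)=\int_N\int_{C_\theta}f(na_\al\gamma_0h)\psi_N(n)\,dh\,dn .
$$

Let $H=PGL(2,F)$ and $K'=PGL(2,R)$. Write $B'=N'A'$ for the upper triangular
subgroup, with $N'$ unipotent and $A'$ diagonal, and put
$$
n'(x)=\Two1x01,\qquad w=\Two01{-1}0 .
$$
Let $\chi_0$ be an unramified character of $F^\times$ with $\chi_0^2=1$, and put
$\iota(a)=\chi_0(a)(\theta,a)$. In [Z] one takes $\chi_0(\vp)=-1$; then $\iota$ is
$\chi_0$ in the split case and $1$ in the non-split case, as it is there. For
$f'\in C_c(K'\bksl H/K')$ put
$$
\Psi'(\al,f')=\int_F\int_{F^\times}
f'\bigl(n'(x)\,w\,n'(\al)\dia(a,1)\bigr)\psi(x)\iota(a)\,d^\times a\,dx .
$$

Let $\pi_\zeta=I_G(\zeta,1/2+\zeta)$ and $\pi'_\zeta$ be the representations of $G$
and $H$ obtained by normalized induction from the characters
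$$
\dia(\al,\beta,1,\beta^{-1},\al^{-1})\mapsto|\al|^\zeta|\beta|^{1/2},\qquad
\dia(a,1)\mapsto\chi_0(a)|a|^\zeta .
$$

{\bf Definition.} The spherical functions $f$ and $f'$ are {\em corresponding} if
$\tr\pi_\zeta(f)=\tr\pi'_\zeta(f')$ for all $\zeta\in\mathbb C$.

\head{Theorem.} {\em Put $\lambda=-(D+Q(y_1,e))/t_1$ and $\mu=t_1/(2D)$. If $f$ and
$f'$ are corresponding, then for all $\al\in F^\times$
\begin{equation}\label{main}
\Psi(\al,f)=(\theta,\al)\psi(\lambda\al)|\al|\Psi'(\mu\al^{-1},f').
\end{equation}
In particular, if $\gamma_0v_0=(-2,-3e,2D)$, then}
\begin{equation}\label{orig}
\Psi(\al,f)=(\theta,\al)\psi(\al)|\al|\Psi'(\al^{-1},f').
\end{equation}

An element $\gamma_0\in K$ of the last kind exists by Lemma 1.1. The matrices
$\gamma_0$ printed in [Z] send $v_0$ to ${}^t(\frac12,0,0,0,1)$ in the split case
and to ${}^t(2\theta,0,0,1,1)$ in the non-split case. For them $(\lambda,\mu)$ is
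$(-1,\frac12)$ and $(-6\theta,\frac1{8\theta})$. In III.3 we show that these
constants make no difference for $|\al|\le1$, but cannot be omitted in general.
We also explain there why $\theta$ is taken to be a unit, as it tacitly is in [Z].

Section I sets up the two spheres and proves the counting lemma. Section II
expresses the Satake transforms through integrals over $N$ and $N'$. Section III
compares the two spheres and deduces the Theorem.

\begin{center}
{\bf I. The two spheres.}
\end{center}

\noindent{\bf I.1. The group $H$ as a subgroup of $G$.}
Let $V'$ be the subspace of vectors $(u,se,t)$, $s\in F$. Identify it with the
space of traceless matrices by
$$
(u,se,t)\longmapsto\Two{s}{2u}{t/D}{-s}.
$$
Then $Q=-D\det$ on $V'$. Let $H$ act on $V'$ by conjugation, and trivially on the
orthogonal complement of $V'$. This embeds $H$ in $G$ and $K'$ in $K$. Multiplying
$2\times2$ matrices gives
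\begin{equation}\label{emb}
n'(x)=n(xe/D),\quad \dia(\al,1)=a_\al,\quad
w(u,se,t)=\Bigl(-\frac t{2D},-se,-2Du\Bigr).
\end{equation}
In particular $B'\subset B$, $N'\subset N$ and $\psi_N(n'(x))=\psi(x)$. The vector
$v_0$ is the matrix $\dia(1,-1)$, so its stabilizer in $H$ is $A'$.

Put
$$
S=\{v\in V;\ Q(v)=D\},\qquad S'=S\cap V',\qquad p_\al=(D\al/2,0,1/\al)\in S'.
$$
A point $v=(u,y,t)$ of $S$ with $t\ne0$ is determined by $y$ and $t$. Hence
\begin{equation}\label{chart}
v=n(y/t)\,p_{1/t}.
\end{equation}

\head{I.2. The orbits of $K$ and $K'$.}
Write $\|v\|$ for the largest absolute value of a coordinate of $v$. This norm is
$K$-invariant. It is at least $1$ on $S$, because $D$ is a unit.

\head{Lemma 1.1.} {\em If $v\in S$ and $\|v\|=q^r$, then $v\in Kp_{\vp^r}$. If
moreover $v\in S'$, then $v\in K'p_{\vp^r}$.}

\proof Let $v=(u,y,t)$. If both $|u|$ and $|t|$ are less than $q^r$, choose
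$x\in R^3$ with $|Q(x,y)|=q^r$ and apply $n(x)$; this makes $|u|=q^r$. Applying $w$
if necessary, we may then assume that $|t|=q^r$. Now $n(y/t)\in K$, and
$p_{1/t}=a_\al p_{\vp^r}$ with $\al$ a unit, so (\ref{chart}) gives the claim. If
$v\in S'$ we can take $x=e$, and all the elements used lie in $K'$.
\done

\medskip
As the $a_\al$ permute the $p_\al$ transitively, it follows that $S=G/C_\theta$ and
$S'=H/A'$. For $r\ge0$ let $\Phi_r$ be the characteristic function of
$\{v\in S;\ \|v\|\le q^r\}$, and let $\Phi'_r$ be its restriction to $S'$. By the
lemma these functions form bases of $C_c(K\bksl S)$ and $C_c(K'\bksl S')$.

\head{I.3. The binary form.}
Since $D$ is a unit, $R^3=Re\oplus L$, where $L=R^3\cap e^\perp$. In a suitable
basis of $L$, the form $Q$ is $2z_1z_2$ in the split case and $z_1^2-4\theta z_2^2$
in the non-split case. For $\xi\in R$ and $k\ge0$ put
$$
\nu_k(\xi)=\#\{z\in L/\vp^kL;\ Q(z)\equiv\xi \bmod \vp^k\}.
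$$
Let $\nu'_k$ be the same count for the zero lattice, that is, the characteristic
function of $\vp^kR$. Note that $\nu_0=\nu'_0=1$.

\head{Lemma 1.2.} {\em For $k\ge1$ we have}
$$
\nu_k-q\,\nu_{k-1}=(\ep q)^k\bigl(\nu'_k-q^{-1}\nu'_{k-1}\bigr).
$$

\proof Modulo $\vp$ the form is hyperbolic if $\ep=1$, and is the norm form of the
quadratic extension if $\ep=-1$. So it takes each non-zero value $q-\ep$ times, and
the value zero $q-\ep+\ep q$ times. This is the case $k=1$.

Let $k\ge2$. We have $Q(z+\vp^{k-1}z')\equiv Q(z)+2\vp^{k-1}Q(z,z')$ modulo $\vp^k$.
Thus a solution $z\notin\vp L$ modulo $\vp^{k-1}$ lifts to exactly $q$ solutions
modulo $\vp^k$, and only the solutions in $\vp L$ contribute to the left side. For
$k=2$ they contribute $q^2\nu'_2(\xi)-q\nu'_1(\xi)$, as required. For $k\ge3$ both
sides vanish unless $\xi=\vp^2\xi_1$ with $\xi_1\in R$. In that case, dividing $z$ by
$\vp$ shows that the left side is $q^2(\nu_{k-2}(\xi_1)-q\nu_{k-3}(\xi_1))$, and we
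conclude by induction.
\done

\begin{center}
{\bf II. Spherical functions and unipotent integrals.}
\end{center}

\noindent{\bf II.1. The Satake transforms.}
We use two standard facts, for $G$ and likewise for $H$ (see [C]). First, $G=BK$
and $dg=db\,dk$. Second, the trace of a spherical function $f$ on the
representation induced from an unramified character $\chi$ is
$\int_Bf(b)(\delta_B^{1/2}\chi)(b)\,db$, and this number depends only on the Weyl
orbit of $\chi$.

For $b\in B$ let $\tau(b)$ be its upper left entry, and write $|\tau(b)|=q^{l(b)}$.
On $B'$ we have $\tau(n'(x)\dia(a,1))=a$ and $\delta_{B'}=|\tau|$. The character
$|\al|^\zeta|\beta|^{1/2}$ is Weyl conjugate to $|\al|^\zeta|\beta|^{-1/2}$, whose
product with $\delta_B^{1/2}=|\al|^{3/2}|\beta|^{1/2}$ is $|\tau|^{3/2+\zeta}$.
Therefore $\tr\pi_\zeta(f)$ and $\tr\pi'_\zeta(f')$ are the values at $X=q^\zeta$ of
the Laurent polynomials
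\begin{equation}\label{sat}
f^\vee=\int_Bf(b)\,(q^{3/2}X)^{l(b)}db,\qquad
f'^\vee=\int_{B'}f'(b)\chi_0(\tau(b))\,(q^{1/2}X)^{l(b)}db .
\end{equation}
So $f$ and $f'$ are corresponding exactly when $f^\vee=f'^\vee$.

\head{II.2. Passage to the spheres.}
The character $\iota\circ\det$ is well defined on $H$ and is trivial on $K'$.
Define $\phi_f\in C_c(K\bksl S)$ and $\phi'_{f'}\in C_c(K'\bksl S')$ by
$$
\phi_f(gv_0)=\int_{C_\theta}f(gh)\,dh,\qquad
\phi'_{f'}(gv_0)=\int_{A'}f'(ga)\,\iota(\det ga)\,da .
$$
By Lemma 1.1, the unit elements $1_K$ and $1_{K'}$ give $\Phi_0$ and $\Phi'_0$. Since
$f=f*1_K$, we get
\begin{equation}\label{conv}
\phi_f(v)=\int_Gf(g)\Phi_0(g^{-1}v)\,dg=\int_Bf(b)\Phi_0(b^{-1}v)\,db .
\end{equation}
The same formula holds for $\phi'_{f'}$, with $B'$, $f'(b)\iota(\tau(b))$ and
$\Phi'_0$ in place of $B$, $f(b)$ and $\Phi_0$.

For $\phi\in C_c(K\bksl S)$, $\phi'\in C_c(K'\bksl S')$ and $|\al|=q^j$, put
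$$
c_j(\phi)=\int_N\phi(np_\al)\,dn,\qquad c'_j(\phi')=\int_{N'}\phi'(np_\al)\,dn .
$$
As $n(x)p_\al=(*,x/\al,1/\al)$, the integrands have compact support, and they
vanish for $j\ll0$. The integrals depend only on $j$, because $\phi$ and $\phi'$ are
invariant under $A'\cap K'$. Form the formal Laurent series
$$
Z(\phi)=\sum_jc_j(\phi)\,(q^{-3/2}X)^j,\qquad
Z'(\phi')=\sum_jc'_j(\phi')\,(\ep q^{-1/2}X)^j .
$$

\head{Proposition 2.1.} {\em We have $Z(\phi_f)=f^\vee Z(\Phi_0)$ and
$Z'(\phi'_{f'})=f'^\vee Z'(\Phi'_0)$.}

\proof Write $b\in B$ as $n(x_0)a_\tau m$, with $\tau=\tau(b)$ and $m\in SO(W)$. Since
$m$ fixes every $p_\al$,
$$
b^{-1}n(x)p_\al=n\bigl(\tau^{-1}m^{-1}(x-x_0)\bigr)\,p_{\al/\tau}.
$$
Insert this in (\ref{conv}) and integrate over $x\in W$. The result is
$$
c_j(\phi_f)=\int_Bf(b)\,q^{3l(b)}\,c_{j-l(b)}(\Phi_0)\,db .
$$
For $H$ we have $m=1$, and $x$ runs over the line $Fe$. So
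$$
c'_j(\phi'_{f'})=\int_{B'}f'(b)\iota(\tau(b))\,q^{l(b)}\,c'_{j-l(b)}(\Phi'_0)\,db .
$$
Now form the two series and compare with (\ref{sat}), noting that
$\iota(\tau(b))\ep^{l(b)}=\chi_0(\tau(b))$.
\done

\begin{center}
{\bf III. Comparison of the orbital integrals.}
\end{center}

\noindent{\bf III.1. From $S$ to $S'$.}
The integrals with the character are
$$
O(\al,\phi)=\int_N\phi(np_\al)\psi_N(n)\,dn,\qquad
O'(\al,\phi')=\int_{N'}\phi'(np_\al)\psi_N(n)\,dn .
$$

{\bf Definition.} Let $\cF:C_c(K\bksl S)\to C_c(K'\bksl S')$ be the linear map with
$\cF\Phi_r=(\ep q)^r\Phi'_r$ for all $r\ge0$.

\head{Proposition 3.1.} {\em For every $\phi\in C_c(K\bksl S)$ we have

{\rm(1)} $O(\al,\phi)=(\theta,\al)|\al|\,O'(\al,\cF\phi)$ for all $\al\in F^\times$;

{\rm(2)} $(1-q^{1/2}X)\,Z(\phi)=(1-\ep q^{-1/2}X)\,Z'(\cF\phi)$.}

\proof We may take $\phi=\Phi_r$. Let $|\al|=q^j$. Put $k=j+r$ and
$\beta=\al\vp^{-r}$, so that $|\beta|=q^k$. For $y\in W$,
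$$
n(\beta y)p_\al=\vp^{-r}\bigl(\tfrac12\beta(D\vp^{2r}-Q(y)),\ y,\ \beta^{-1}\bigr).
$$
If $k<0$ this vector has norm greater than $q^r$, and all the integrals vanish.
Let $k\ge0$. Then the norm is at most $q^r$ exactly when $y=se+z$ with $s\in R$,
$z\in L$ and
$$
Q(z)\equiv\xi_s \bmod\vp^k,\qquad\mbox{where }\ \xi_s=D(\vp^{2r}-s^2).
$$
For given $s$, these $z$ fill a set of volume $q^{-2k}\nu_k(\xi_s)$. On $N$ the
measure is $q^{3k}ds\,dz$. On $N'$ we have $z=0$, and the measure is $q^kds$. Hence
\begin{equation}\label{sums}
\begin{aligned}
O(\al,\Phi_r)&=q^k\int_R\nu_k(\xi_s)\,\psi(D\beta s)\,ds,\\
O'(\al,\Phi'_r)&=q^k\int_R\nu'_k(\xi_s)\,\psi(D\beta s)\,ds .
\end{aligned}
\end{equation}
The same formulae without the factor $\psi(D\beta s)$ give $c_j(\Phi_r)$ and
$c'_j(\Phi'_r)$. For $k=0$ all four numbers are $1$.

(1) Let $k\ge1$. The functions $\nu_{k-1}(\xi_s)$ and $\nu'_{k-1}(\xi_s)$ are
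invariant under translation of $s$ by $\vp^{k-1}R$, and the character
$\psi(D\beta s)$ is non-trivial on that group. Their integrals against it
therefore vanish, and Lemma 1.2 gives
$$
O(\al,\Phi_r)=(\ep q)^{j+r}\,O'(\al,\Phi'_r).
$$
This holds for $k\le0$ too. It is (1), since $(\ep q)^j=(\theta,\al)|\al|$.

(2) Without the character, Lemma 1.2 gives for $k\ge1$
$$
c_j(\Phi_r)-q^2c_{j-1}(\Phi_r)
=(\ep q)^{j+r}\bigl(c'_j(\Phi'_r)-c'_{j-1}(\Phi'_r)\bigr).
$$
For $k=0$ both sides are $1$, and for $k<0$ both are $0$. Multiply by
$(q^{-3/2}X)^j$ and sum over $j$.
\done

\head{III.2. The fundamental lemma.} We can now prove the result of Section 0.

\head{Theorem.} {\em The identity {\rm(\ref{main})} holds for all corresponding $f$
and $f'$.}

\proof By Proposition 3.1(2), $Z'\circ\cF$ is $Z$ times a fixed power series. So
Proposition 2.1 and $\cF\Phi_0=\Phi'_0$ give
$$
Z'(\cF\phi_f)=f^\vee Z'(\Phi'_0)=f'^\vee Z'(\Phi'_0)=Z'(\phi'_{f'}).
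$$
The map $Z'$ is injective, because the series $Z'(\Phi'_r)$ begins with a non-zero
multiple of $X^{-r}$. Hence $\cF\phi_f=\phi'_{f'}$.

By definition, $\Psi(\al,f)$ is the integral of $\phi_f(nv)\psi_N(n)$ over $N$, and
$\Psi'(\mu\al^{-1},f')$ is the integral of $\phi'_{f'}(nv')\psi_N(n)$ over $N'$, where
by (\ref{emb})
$$
v=a_\al\gamma_0v_0=(\al u_1,y_1,t_1/\al),\qquad
v'=w\,n'(\mu/\al)v_0=(0,-e,t_1/\al).
$$
Apply (\ref{chart}) to $v$ and $v'$, and translate $n$. We obtain
\begin{align*}
\Psi(\al,f)&=\psi(-\al Q(y_1,e)/t_1)\,O(\al/t_1,\phi_f),\\
\Psi'(\mu\al^{-1},f')&=\psi(\al D/t_1)\,O'(\al/t_1,\phi'_{f'}).
\end{align*}
Since $t_1$ is a unit, Proposition 3.1(1) now gives (\ref{main}).
\done

\head{III.3. Remarks on the normalization.}
These remarks compare our statement with that of [Z]. The proof does not depend on
them.

{\em (i)} If $|\al|\le1$, then $k\le r$ in (\ref{sums}), and the condition
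$\xi_s\in\vp^kR$ reads $s^2\in\vp^kR$. So in this range $O'(\al,\phi')$, and with it
$\Psi'(\al^{-1},f')$, depends only on $|\al|$. As $\lambda\in R$ and $\mu\in R^\times$,
the identity (\ref{orig}) holds for $|\al|\le1$ with every $\gamma_0$.

{\em (ii)} If $|\al|>1$, then (\ref{sums}) gives
$O'(\al,\Phi'_0)=\psi(D\al)+\psi(-D\al)$. In the split case, with the matrix
$\gamma_0$ of [Z], it follows that
\begin{align*}
\Psi(\al,1_K)&=|\al|\bigl(\psi(\al)+\psi(-\al)\bigr),\\
\psi(\al)|\al|\Psi'(\al^{-1},1_{K'})&=|\al|\bigl(\psi(\al)+\psi(2\al)\bigr).
\end{align*}
These differ whenever $\psi(3\al)\ne1$. So one must either change $\gamma_0$ or
insert $\lambda$ and $\mu$. The discrepancy occurs in the unit case, which [Z]
quotes rather than computes.

{\em (iii)} In [Z] the non-square $\theta$ is not explicitly required to be a unit,
but the proofs use that it is a non-square modulo $\vp$. Without such a hypothesis
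the identity is false. For $\theta=\vp$ and $\al\in R^\times$, both $\Psi(\al,1_K)$
and $\Psi'(\al^{-1},1_{K'})$ equal $1$, since only integral $n$ contribute, whereas
$(\theta,\al)$ takes both signs.

{\em (iv)} If one takes $\chi_0=1$ in the non-split case, then $\iota$ has to be
$(\theta,\cdot)$, as in Section 0, and not $1$. The two choices give opposite signs
to $\Psi'(\al,f')$ when $f'$ is supported on $K'\dia(\vp,1)K'$.

\begin{center}{\bf References}\end{center}

[C] P. Cartier, Representations of $p$-adic groups: a survey,
{\em Proc. Sympos. Pure Math.} 33 I (1979), 111--155.

[FM] Y. Flicker, J. G. M. Mars, Cusp forms on $GSp(4)$ with $SO(4)$-periods,
preprint, cited here after [Z].

[GW] W. T. Gan, X. Wan, Relative character identities and theta correspondence,
arXiv:1905.13502.

[H] Y. Hironaka, Spherical functions and local densities on hermitian forms,
{\em J. Math. Soc. Japan} 51 (1999), 553--581.

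[J] H. Jacquet, On the nonvanishing of some $L$-functions,
{\em Proc. Indian Acad. Sci. Math. Sci.} 97 (1987), 117--155.

[K] W. Kohnen, Fourier coefficients of modular forms of half-integral weight,
{\em Math. Ann.} 271 (1985), 237--268.

[L] Z. Li, Fundamental lemma for rank one spherical varieties of classical types,
arXiv:2511.05377.

[MR1] Z. Mao, S. Rallis, Howe duality and the trace formula,
{\em Pacific J. Math.} 191 (1999), 329--346.

[MR2] Z. Mao, S. Rallis, Jacquet modules of the Weil representations and families
of relative trace identities, {\em Compositio Math.} 140 (2004), 855--886.

[MW] Z. Mao, C. Wan, The unit and spherical Hecke fundamental lemmas for the
Friedberg--Jacquet comparison, arXiv:2611.39863.

[MWZ] Z. Mao, C. Wan, L. Zhang, BZSV duality for some strongly tempered spherical
varieties, arXiv:2310.17837.

[MS] A. Murase, T. Sugano, Shintani function and its application to automorphic
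$L$-functions for classical groups, {\em Math. Ann.} 299 (1994), 17--56.

[S] Y. Sakellaridis, On the unramified spectrum of spherical varieties over
$p$-adic fields, {\em Compositio Math.} 144 (2008), 978--1016.

[Sa] H. Sali\'e, \"Uber die Kloostermanschen Summen $S(u,v;q)$,
{\em Math. Z.} 34 (1932), 91--109.

[Z] D. Zinoviev, Relation of orbital integrals on $SO(5)$ and $PGL(2)$,
{\em Israel J. Math.} 106 (1998), 29--78; arXiv:0711.3849.

\end{document}
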